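\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Stab}{Stab}

\title{Random quotients of special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 20F06, 20E26, 60G50}

\begin{document}

\begin{abstract}
We show that if the fundamental group of a compact special cube complex is acylindrically hyperbolic, then its random quotients are virtually compact special. The relators are chosen by independent random walks, there can be exponentially many of them, and the probability of failure is exponentially small. In particular, random quotients of irreducible non-cyclic right-angled Artin groups are linear over $\Z$ and residually finite. These quotients need not be hyperbolic or relatively hyperbolic. We approximate them by small cancellation quotients of virtually free groups, and we conclude using a coarse criterion for virtual specialness.
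\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{compact special} if it is the fundamental group of a compact cube complex admitting a local isometry to the Salvetti complex of a right-angled Artin group \cite{HW08}. Virtually compact special groups are linear over $\Z$, and hence residually finite. By Agol's theorem \cite{Ago13} they include all cubulated hyperbolic groups, and this covers many groups defined by random relators. Examples are random quotients of free groups at density less than $1/6$ \cite{Wis04,OW11} and, by a theorem of Futer and Wise, random quotients of any non-elementary cubulated hyperbolic group at low density \cite{FW}. See \cite{EMMNS} for the cubulation of random quotients of free products.

In these examples the finite quotients come from hyperbolicity, through Agol's theorem or its relative versions \cite{GM22,Rey23}. Less is known when the group one starts from is, say, a one-ended right-angled Artin group. Random quotients of acylindrically hyperbolic compact special groups are hierarchically hyperbolic \cite{ABMNR}, and the cubulation criterion of \cite[Section 3]{FW}, which builds on \cite{Wis21}, is stated without assuming hyperbolicity. However, neither property gives finite quotients. Shepherd constructs finite quotients of right-angled Artin groups in which random elements have prescribed, sufficiently divisible orders \cite{She23}, but here we need these elements to die. As far as we know, even residual finiteness of the quotient by one random element was open in this generality. Our main result is the following.

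\begin{thm}\label{main}
Let $G$ be an acylindrically hyperbolic compact special group, and let $\mu$ be a symmetric probability measure whose support is a finite generating set of $G$. There exists $c>0$ so that the following holds for all large $n$. If $k\leq e^{cn}$ and $r_1,\dots,r_k$ are independent with law $\mu^{*n}$, then with probability at least $1-e^{-cn}$ the group $G/\ncl{r_1,\dots,r_k}$ acts properly and cocompactly on a $CAT(0)$ cube complex and is virtually compact special.
\end{thm}

\begin{cor}\label{raag}
Let $\Delta$ be a finite graph with at least two vertices which is not a join. Then random quotients of the right-angled Artin group $A_\Delta$, in the sense of Theorem \ref{main}, are linear over $\Z$ and residually finite.
\end{cor}

When $\Delta$ is connected these quotients are not relatively hyperbolic. Also, acylindrical hyperbolicity cannot be dropped from the theorem, see Remark \ref{sharp} for both facts. We do use that $G$ is special rather than virtually special, and we do not estimate $c$.

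The only property of the relators that we need is a small cancellation condition $S(\lambda)$, see Definition \ref{slambda}. It concerns the trees dual to the hyperplanes of the special cube complex. Informally, the axes of the relators must have short overlaps, must frequently contain a segment with trivial stabilizer, and must be traversed at the same pace in all the trees.

\begin{thm}\label{determ}
There is an absolute constant $\lambda>0$ with the following property. If $G$ is an acylindrically hyperbolic compact special group and $r_1,\dots,r_k\in G$ satisfy $S(\lambda)$, then $G/\ncl{r_1,\dots,r_k}$ acts properly and cocompactly on a $CAT(0)$ cube complex and is virtually compact special.
\end{thm}

The idea is to look at one tree at a time and to replace its vertex stabilizers by finite quotients. This turns $G$ into a virtually free group. We show that the finite quotients can be chosen so that small cancellation survives, and then adding the relators gives a hyperbolic group to which Agol's theorem applies. These hyperbolic quotients detect that two walls are far apart, but we do not use them to decide whether two nearby walls cross. So, in place of the double coset criterion of Haglund and Wise \cite{HW10}, we use the following coarse variant.

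\begin{thm}\label{criterion}
Let $\Gamma$ act faithfully, properly and cocompactly on a $CAT(0)$ cube complex. Suppose that
\begin{enumerate}
\item hyperplane stabilizers are separable,
\item there is $D$ so that, for any hyperplanes $h,h'$ at distance at least $D$, there is a finite index subgroup none of whose elements takes $h'$ to a hyperplane crossing $h$.
\end{enumerate}
Then $\Gamma$ is virtually compact special.
\end{thm}

\subsection*{Outline}
In Section \ref{defs} we introduce the trees, certain segments in them that we call markers, and the condition $S(\lambda)$. Section \ref{finite} shows that markers can be recognized in finite quotients. In Section \ref{sc} we collect facts about small cancellation over a single tree. These are combined in Section \ref{walls}, where we cubulate the quotient and prove the separability properties of its walls. Theorems \ref{criterion} and \ref{determ} are proved in Section \ref{special}, and Theorem \ref{main} in Section \ref{random}.

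\section{Definitions and first properties}\label{defs}

\subsection{Trees}
Let $A=A_\Delta$ be a right-angled Artin group. For a set $J$ of vertices of $\Delta$, we denote by $A_J$ the subgroup it generates and by $J^\perp$ the set of vertices adjacent to all of $J$. The conjugates of $A_J$ are the \emph{parabolic} subgroups of rank $|J|$. They are retracts of the residually finite group $A$, so they are separable. Intersections of parabolic subgroups are parabolic, a proper inclusion between them increases the rank, and the normalizer of $A_J$ is $A_J\times A_{J^\perp}$ \cite[Section 3]{AM15}.

Hyperplanes in the universal cover of the Salvetti complex are labelled by vertices of $\Delta$. Those labelled $v$ are pairwise disjoint, and we identify them with the edges of their dual tree $\calT_v$. The group $A$ acts on $\calT_v$ without inversions and with one orbit of edges. Vertex stabilizers are conjugate to $A_{\Delta\setminus\{v\}}$ and edge stabilizers are conjugate to $A_{\lk v}$. We write $\pi_v$ for the projection to $\calT_v$. It preserves medians and maps combinatorial geodesics to unparametrized geodesics.

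If $h$ is the hyperplane dual to the edge from $g$ to $gv$, we set $a_h=gvg^{-1}$. This element commutes with $\Stab_A(h)$, and it acts hyperbolically on $\calT_v$ with $h$ on its axis. The carrier of $h$ is denoted $N(h)$.

\begin{lemma}\label{cross}
Hyperplanes $h,e$ with different labels cross if and only if $a_h e=e$.
\end{lemma}

\begin{proof}
If they cross, then $a_he=e$, as one sees in a square dual to both. Conversely, suppose that $a_he=e$ and let $v$ be the label of $h$. The subtree $\pi_v(N(e))$ is $a_h$-invariant, so it contains the axis of $a_h$ and in particular the edge $h$.
\end{proof}

From now on we fix an acylindrically hyperbolic compact special group $G$. Thus $G$ is a subgroup of some $A=A_\Delta$ and acts cocompactly on a convex subcomplex $X$ of the universal cover of the Salvetti complex. We make three adjustments. First, we replace $X$ by a minimal non-empty invariant convex subcomplex. Second, we delete from $\Delta$ the labels that do not occur in $X$. Third, we subdivide $X$, giving both halves of an edge the label and orientation of that edge. This defines a new local isometry from $X/G$ to the Salvetti complex, and we use the resulting embedding of $G$ in $A$. The subgroup $G$ is separable in $A$ \cite{HW08,Hag08}.

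Set $T_v=\pi_v(X)$. By the first two adjustments $G$ fixes no point of any $T_v$, and by the third one all translation lengths are an even number of edges. For a hyperplane $h$ of $X$ we take the carrier in $X$ and set $T_v(h)=\pi_v(N(h))$. The edges of this subtree are the hyperplanes of $X$ labelled $v$ that cross $h$ or are equal to it.

\subsection{Markers}

\begin{defn}
A \emph{marker} in $T_v$ is a segment with at least two edges whose pointwise stabilizer in $A$ is trivial.
\end{defn}

The following is close to results in \cite{MO15}, but we need stabilizers in $A$ rather than in $G$.

\begin{lemma}\label{markers}
For each $v$ there is an element of $G$ acting hyperbolically on $T_v$ whose axis contains a marker and has bounded (possibly empty) intersection with one of its $G$-translates.
\end{lemma}

\begin{proof}
For $g\in G$ hyperbolic with axis $\ell$, let $\Pi_g$ be the pointwise stabilizer of $\ell$ in $A$. It is parabolic. By the chain condition and the periodicity of $\ell$, it is also the pointwise stabilizer of any long enough segment of $\ell$. Choose $g$ so that $\Pi_g$ has minimal rank.

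We claim that each $f\in G$ normalizes $\Pi_g$. This is clear if $\ell\cap f\ell$ is unbounded. Otherwise, for $m$ large the axis of $g'=g^mfg^mf^{-1}$ contains long segments of both $\ell$ and $f\ell$. Then $\Pi_{g'}$ is contained in $\Pi_g$ and in $f\Pi_gf^{-1}$, and by minimality it equals both.

Suppose that $\Pi_g$ is conjugate to $A_J$ with $J\neq\emptyset$, and notice that $v\notin J$. By the claim $G$ is conjugate into $A_{J\cup J^\perp}$. As $G$ is not elliptic in any $\calT_u$, the graph $\Delta$ is the join of $J$ and $J^\perp\ni v$. Hence $X$ is a product of two unbounded complexes. This is impossible, since $G$ contains a Morse element \cite{Sis16}. So $\Pi_g$ is trivial and $\ell$ contains a marker.

Finally, if $\ell\cap f\ell$ is unbounded then $fgf^{-1}$ agrees with $g^{\pm1}$ on a ray of $\ell$, so that $fgf^{-1}=g^{\pm1}$. This cannot hold for all $f$, because $G$ has no infinite cyclic normal subgroup \cite{Osi16}.
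\end{proof}

We fix a marker $\sigma_v\subseteq T_v$ as in the lemma for each $v$.

\subsection{The small cancellation condition}
Given $r_1,\dots,r_k\in G$, a \emph{relator} is a conjugate in $G$ of some $r_i$. From now on an \emph{axis} is the axis of a relator, unless we specify otherwise.

\begin{defn}\label{slambda}
The elements $r_1,\dots,r_k$ satisfy $S(\lambda)$ if the metric of each $T_v$ can be rescaled to a metric $d_v$ so that the following hold for all $v,i,j$.
\begin{enumerate}[(S1)]
\item The element $r_i$ acts hyperbolically on $T_v$, with translation length in $[1-\lambda,1+\lambda]$. Its axis has a constant speed parametrization $\alpha_{i,v}$ with $\alpha_{i,v}(t+1)=r_i\alpha_{i,v}(t)$ and $d_v(\pi_vp_i(t),\alpha_{i,v}(t))\leq\lambda$, where $p_i:\R\to X^{(0)}$ is a map not depending on $v$.
\item Each segment of length $\lambda$ in an axis in $T_v$ contains a $G$-translate of $\sigma_v$.
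\item If $g\in G$ and $\alpha_{i,v}(\R)\cap g\alpha_{j,v}(\R)$ has length more than $\lambda$, then $i=j$ and $g\in\langle r_i\rangle$.
\end{enumerate}
\end{defn}

Throughout, $\lambda$ is smaller than a suitable absolute constant, and the constants implicit in $O(\lambda)$ are absolute. We write $d_v(x,y)$ for $d_v(\pi_vx,\pi_vy)$ and we endow $X^{(0)}$ with the metric $d=\sum_v d_v$. By (S2), edges have length at most $\lambda$.

A subtree is \emph{thin} if it meets every axis in length at most $\lambda$. A hyperplane $h$ labelled $v$ \emph{lies on} the relator $\rho$ if it is an edge of the axis of $\rho$ in $T_v$. In this case its \emph{antipodes} along $\rho$ are the two edges of that axis obtained by moving $h$ by half a period.

Given $\rho=gr_ig^{-1}$ and a vertex $x$ of $X$, let $t_v(x)$ be the parameter of the projection of $\pi_vx$ on $g\alpha_{i,v}$. The next lemma says that all the trees agree on where a point projects.

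\begin{lemma}\label{sync}
Assume \emph{(S1)} and \emph{(S2)}, and fix a relator $\rho$.
\begin{enumerate}
\item Each $T_v(h)$ is thin.
\item We have $t_u(x)=t_v(x)+O(\lambda)$ for all $u,v,x$.
\item If $h$ lies on $\rho$ with its midpoint at parameter $t$, then $t_v(x)=t+O(\lambda)$ for all $v$ and all $x\in N(h)$. Moreover, some vertex of $N(h)$ is mapped to the axis of $\rho$ by every $\pi_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tree $T_v(h)$ is either a single edge or, by Lemma \ref{cross}, has all its edges fixed by $a_h$. So it contains no marker, and (1) follows from (S2).

For (2) we can assume $\rho=r_i$. Suppose $t_u(x)>t_v(x)+20\lambda$. Pick an edge $h$ of $\alpha_{i,u}([t_u(x)-2\lambda,t_u(x)])$ and a marker in $\alpha_{i,v}([t_v(x),t_v(x)+2\lambda])$, and let $e$ be any edge of the marker. Then $x$ comes after $h$ and before $e$, whereas $p_i((t_u(x)+t_v(x))/2)$ comes before $h$ and after $e$. For $R$ large, $p_i(-R)$ comes before both and $p_i(R)$ after both. Hence $h$ crosses $e$. So $T_v(h)$ contains a marker, which we just excluded.

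The first part of (3) is clear when $v$ is the label of $h$, and follows from (2) in general. For the second part, take a vertex of $N(h)$ on a combinatorial geodesic from $p_i(-R)$ to $p_i(R)$, with $R$ large. Its image in $T_v$ lies on $[\pi_vp_i(-R),\pi_vp_i(R)]$ and projects to the axis at parameter $t+O(\lambda)$, so it is on the axis.
\end{proof}

\section{Markers in finite quotients}\label{finite}

We use $\Lambda$ for finite index normal subgroups of $A$. A statement holds for \emph{deep} $\Lambda$ if it holds for all $\Lambda$ contained in some fixed finite index subgroup.

Fix $v$ and let $e_0,\dots,e_m$ be the edges of $\sigma_v$, in order. We say that $\Lambda$ is \emph{admissible} if
$$\bigcap_i\Lambda\Stab_A(e_i)=\Lambda.$$
In words, the stabilizers of the $e_i$ still have trivial intersection in $A/\Lambda$. This does not pass to subgroups of $\Lambda$, so it does not follow formally from separability statements such as the centralizer condition of \cite{Min12}.

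\begin{prop}\label{rigid}
\begin{enumerate}
\item Every finite index subgroup of $A$ contains an admissible $\Lambda$.
\item Let $e'_0,\dots,e'_m$ be edges of $T_v$ and let $\Lambda$ be deep and admissible. If $g\in G$ satisfies $ge_i\in\Lambda e'_i$ for all $i$, then there is $g_0\in G\cap \Lambda g$ with $g_0e_i=e'_i$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{A chain of parabolic subgroups.} We first construct parabolic subgroups
$$\Stab_A(e_0)=\Pi_0\supsetneq\Pi_1\supsetneq\dots\supsetneq\Pi_s=\{1\}.$$
Suppose that $\Pi_j$ is non-trivial. It fixes $e_0$ but moves some $e_i$, so it does not centralize the hyperbolic element $b_j=a_{e_i}$. Conjugate so that $\Pi_j=A_J$, where $v\notin J$. The retraction to $A_J$ kills $b_j$, so $b_j\notin A_J\times A_{J^\perp}$. Hence a geodesic word for $b_j$ begins with $cu^{\pm1}$, where $c\in A_{J\cup J^\perp}$ and $u\notin J\cup J^\perp$.

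Let $\calT^j=\calT_u$ and $o_j=\pi_u(1)$, and let $f_j$ be the first edge of $[o_j,b_jo_j]$. Then $\Pi_j=cA_Jc^{-1}$ fixes $o_j$, and $\Stab_A(f_j)=cA_{\lk u}c^{-1}$. We set
$$\Pi_{j+1}=\Pi_j\cap\Stab_A(f_j)=cA_{J\cap\lk u}c^{-1},$$
which is a proper subgroup of $\Pi_j$. Conjugating the standard retractions by $c$, we get retractions $\phi_j:A\to\Stab_A(f_j)$ and $\psi_j:A\to\Pi_j$ with
$$\phi_j(\Pi_j)=\psi_j(\Stab_A(f_j))=\Pi_{j+1}.$$

\emph{Detecting $f_j$.} Given $j$ and $\Lambda$, let $\Lambda^\sharp$ be the kernel of the natural map $\Lambda\to H_1(\calT^j/\Lambda;\Z/2)$. It is normal of finite index in $A$, and $\Lambda^\sharp\cap\Pi_j=\Lambda\cap\Pi_j$ because $\Pi_j$ is elliptic. We will use the following observation.

\smallskip
$(*)$ \emph{Let $q\in\Pi_j$ and $b'\in A$ satisfy $qb_jq^{-1}\in\Lambda^\sharp b'$. If $[o_j,b_jo_j]$ and $[o_j,b'o_j]$ both embed in $\calT^j/\Lambda$, then the latter has a first edge, and this edge lies in $\Lambda qf_j$.}
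\smallskip

In fact, the images of $q[o_j,b_jo_j]$ and $[o_j,b'o_j]$ are embedded arcs that start at the same vertex and define the same chain modulo $2$, so they coincide. Notice that any given segment embeds in $\calT^j/\Lambda$ for deep $\Lambda$, as vertex stabilizers are separable.

\emph{Proof of (1).} Call $\Lambda$ \emph{$j$-good} if it contains every element of $\Pi_j$ that commutes modulo $\Lambda$ with $b_j,\dots,b_{s-1}$. Every $\Lambda$ is $s$-good. A $0$-good subgroup is admissible, since $\Stab_A(e_i)$ commutes with $a_{e_i}$. So it suffices to find a $j$-good subgroup inside any deep $(j+1)$-good subgroup $\Lambda$.

Set $\Lambda_1=\Lambda\cap\phi_j^{-1}(\Lambda)$, so that $\phi_j(\Lambda_1)\subseteq\Lambda_1$. We show that $\Lambda_1^\sharp$ is $j$-good. Let $q\in\Pi_j$ commute modulo $\Lambda_1^\sharp$ with $b_j,\dots,b_{s-1}$. By $(*)$ we have $q\in\Lambda_1\Stab_A(f_j)$, and so $q$ is congruent modulo $\Lambda_1$ to $q'=\phi_j(q)\in\Pi_{j+1}$. As $\Lambda$ is $(j+1)$-good we get $q'\in\Lambda$, and as $\phi_j(q')=q'$ we get $q'\in\Lambda_1$. Hence $q\in\Lambda_1\cap\Pi_j\subseteq\Lambda_1^\sharp$.

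\emph{Proof of (2).} We can assume that an element $g$ as in the statement exists for every $\Lambda$, since otherwise there is nothing to prove for deep $\Lambda$. Denote closures in the profinite completion of $A$ by hats, and write $e'_i=g'_ie_i$ with $g'_i\in A$. By compactness there is $\gamma\in\widehat G$ that lies in each $g'_i\widehat{\Stab_A(e_i)}$. In particular $\gamma a_{e_i}\gamma^{-1}\in A$ for all $i$.

We claim that $\gamma\in A\widehat\Pi_j$ for each $j$. This is clear for $j=0$. Suppose that $\gamma\in Aq$ with $q\in\widehat\Pi_j$, so that $b'=qb_jq^{-1}$ lies in $A$. Applying $(*)$ to approximations of $q$, we find $q\in a\,\widehat{\Stab_A(f_j)}$, where $a\in A$ takes $f_j$ to the first edge of $[o_j,b'o_j]$. The continuous extension of $\psi_j$ fixes $q$, and so $q\in\psi_j(a)\widehat\Pi_{j+1}$. This proves the claim.

For $j=s$ we get $\gamma\in A\cap\widehat G=G$, and $\gamma e_i=e'_i$ by separability of the stabilizers. If $\Lambda$ is admissible and $g$ is as in the statement, then $\gamma^{-1}g\in\Lambda$. So we can take $g_0=\gamma$.
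\end{proof}

\section{Small cancellation over a tree}\label{sc}

In this section $F$ is any group acting without inversions on a simplicial tree $T$ whose edges have a common length, at most $\lambda$. A \emph{small cancellation system} is a finite list of hyperbolic elements of $F$ satisfying (S3), whose translation lengths lie in $[1-\lambda,1+\lambda]$ and are an even number of edges. We fix one, we let $K$ be its normal closure, and we set $Z=T/K$. Relators, axes and thin subtrees are defined as before. A \emph{wall} of $Z$ is a class of edges for the equivalence relation generated by being the images of antipodal edges of an axis.

\begin{prop}\label{classical}
The group $K$ acts freely on $T$, and the following hold.
\begin{enumerate}
\item If $y\neq z$ are vertices in the same $K$-orbit, then $[y,z]$ shares a segment of length at least $1-7\lambda$ with some axis.
\item The graph $Z$ is hyperbolic.
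\item Removing the edges of a wall from $Z$ leaves two components, and each of these edges joins the two. The number of walls separating two vertices is at least a fixed positive multiple of their distance.
\end{enumerate}
\end{prop}

\begin{proof}
For $\lambda$ small, the relators generate a very rotating family on a cone-off of $T$, and every non-trivial element of $K$ is either a power of a relator or loxodromic on the cone-off \cite[Proposition 6.23, Theorem 5.3]{DGO17}. So $K$ acts freely on $T$.

Attach a $2$-cell to $Z$ along one period of each $K$-orbit of axes. The resulting complex is simply connected. Its pieces lift to overlaps of distinct axes, so it satisfies the classical condition $C'(2\lambda)$. Now (1) is Greendlinger's lemma, see \cite{LS77,MW02}. It gives a linear isoperimetric inequality, and hence (2). Item (3) holds in any simply connected $C'(1/6)$ complex whose cells have even perimeter \cite{Wis04,AO15}.
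\end{proof}

We say that a subtree of $T$ is \emph{reduced} if it meets every axis in length at most $4/5$.

\begin{lemma}\label{bilip}
If the segment joining the vertices $x,y$ is reduced, then their images in $Z$ are at distance at least $d(x,y)/8$.
\end{lemma}

\begin{proof}
We show $d(x,Ky)\geq d(x,y)/8$ by induction on the number of edges of $[x,y]$. Let $z\in Ky$ be closest to $x$. We can assume $z\neq y$. Let $c$ be the median of $x,y,z$. By Proposition \ref{classical}, $[y,z]$ contains a segment $[a,b]$ of the axis of a relator $\rho$, with $a$ closer to $y$, whose length is between $1-7\lambda$ and one period.

This axis meets $[c,y]$ in length at most $4/5$ and, by the choice of $z$, it meets $[c,z]$ in at most half a period. So $c$ is in the interior of $[a,b]$, with $d(a,c)\leq4/5$ and $d(c,b)\geq1/5-7\lambda$. One of $\rho^{\pm1}b$ is within $8\lambda$ of $a$, and therefore
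$$d(a,Ky)\leq8\lambda+d(b,z)\leq d(x,Ky)-d(x,c)-1/10\leq d(x,Ky)-d(x,a)/8.$$
We conclude by applying the inductive hypothesis to $[a,y]$.
\end{proof}

The following notion describes how a wall coming from one tree looks in another one.

\begin{defn}
A \emph{chain} is a sequence $H_0,s_1,H_1,\dots,s_m,H_m$, with $m\geq0$, so that each $H_i$ is a thin subtree, $s_i$ is a segment of an axis $\ell_i$ which has length in $[0.49,0.51]$ and joins a point of $H_{i-1}$ to a point of $H_i$, and $\ell_i\neq\ell_{i+1}$.

A segment $b$ is an \emph{exit} of the chain if it meets $H_0$ exactly in its initial point, it meets every axis in length at most $0.52$ and, when $m\geq1$, it meets $\ell_1$ in length at most $0.27$.
\end{defn}

\begin{lemma}\label{chain}
The union $U$ of a chain is reduced. If $b$ is an exit, then $U\cup b$ is reduced, $U\cap b$ has length at most $0.27$, and $b$ is disjoint from $H_1,\dots,H_m$.
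\end{lemma}

\begin{proof}
Let $U_i^-$ and $U_i^+$ be the unions of the terms before and after $s_i$. We claim that $\ell_i\cap U_i^-$ has length at most $2\lambda$. This is clear for $i=1$. If it holds for $i$, then $U_i^-$ and $H_i$ are separated by a subsegment of $s_i$ longer than $\lambda$. As $\ell_{i+1}$ meets $H_i$ and differs from $\ell_i$, it misses $U_i^-$. So $\ell_{i+1}\cap U_{i+1}^-\subseteq s_i\cup H_i$, and the claim follows.

The same bound holds for $U_i^+$ by symmetry. In particular the $\ell_i$ are distinct, each of them meets $U$ in length at most $0.52$, and $U_i^-$ is separated from $U_i^+$ by a segment $s_i^\circ\subseteq s_i$ of length at least $0.48$. An axis which is not one of the $\ell_i$ contains no $s_i^\circ$. Hence it meets at most one $H_i$ and at most two $s_i$, so it meets $U$ in length at most $3\lambda$. Thus $U$ is reduced.

The statements about $b$ are clear if $m=0$. Otherwise, $b$ starts in $U_1^-$ and does not contain $s_1^\circ$, so it misses $U_1^+$. Hence $U\cap b$ is a point or lies in $s_1$. For $i\geq2$ the axis $\ell_i$ misses $b$, for otherwise $b\cup\ell_i$ would contain $s_1^\circ$, while it covers at most $0.27+\lambda$ of $\ell_1$. So $U\cup b$ meets $\ell_1$ in length at most $0.52+0.27$, and any other axis in length at most $0.52+3\lambda$.
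\end{proof}

\begin{cor}\label{agol}
Suppose that $F$ acts properly and cocompactly on $T$. Then $F/K$ is hyperbolic, and $H\gamma H'$ is separable in $F/K$ for all quasiconvex subgroups $H,H'$ and all $\gamma\in F/K$.
\end{cor}

\begin{proof}
The group $F/K$ acts properly and cocompactly on the hyperbolic graph $Z$. Any two edges of a wall are joined by the image of a chain whose subtrees $H_i$ are edges mapping into that wall. So walls are quasiconvex, by Lemmas \ref{bilip} and \ref{chain}. The action on the dual cube complex is therefore cocompact \cite{Sag97}, and it is proper by Proposition \ref{classical}(3). By \cite{Ago13,HW08}, quasiconvex subgroups of a cubulated hyperbolic group are separable. In a hyperbolic group with this property, products of quasiconvex subgroups are separable as well \cite{Min06}.
\end{proof}

\section{Walls in the quotient}\label{walls}

Fix $r_1,\dots,r_k\in G$ satisfying $S(\lambda)$. Let $K$ be their normal closure, and set $G^*=G/K$, $X^*=X^{(1)}/K$ and $Z_v=T_v/K$. We give $X^*$ the metric induced by $d$, so that the natural maps $X^*\to Z_v$ are $1$-Lipschitz.

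A \emph{wall} of $X^*$ labelled $v$ is the set of edges mapping to a given wall of $Z_v$. It divides the vertices of $X^*$ into two halfspaces, and it consists exactly of the edges joining them. We say that a hyperplane of $X$ \emph{belongs} to the wall $\w$ if its dual edges map into $\w$. The \emph{carrier} $N(\w)$ is the set of endpoints of the edges of $\w$. Each edge lies in exactly one wall, so $\Stab_{G^*}(\w)$ has finitely many orbits in $N(\w)$.

\subsection{Closest lifts}
Let each of $\Sigma,\Sigma'$ be either a vertex of $X^*$ or the carrier of a wall. Choose vertices $x,x'$ of $X$ mapping into $\Sigma,\Sigma'$ with $d(x,x')$ minimal, so that $d(x,x')=d(\Sigma,\Sigma')$. If $\Sigma=N(\w)$ we also choose a hyperplane $h$ belonging to $\w$ with $x\in N(h)$, and similarly we choose $h'$ if $\Sigma'=N(\w')$. Set $b_u=[\pi_ux,\pi_ux']$.

\begin{lemma}\label{closest}
The segment $b_u$ meets every axis in length at most $0.51$. If $\Sigma=N(\w)$, then $b_u$ meets $T_u(h)$ only in $\pi_ux$, and it meets the axis of any relator on which $h$ lies in length at most $0.26$. The same holds at the other end.
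\end{lemma}

\begin{proof}
Suppose that $b_u$ shares more than $0.51$ with the axis of $\rho$, say with $t_u(x)<t_u(x')$. By Lemma \ref{sync} we have $t_v(x')-t_v(x)>0.505$ for all $v$. Then $d_v(x,\rho^{-1}x')<d_v(x,x')$ for all $v$, contradicting minimality.

Suppose now that $h$ lies on $\rho$ and that the overlap is more than $0.26$, say with $t_v(x')-t_v(x)>0.255$ for all $v$. Let $h_1$ be the antipode of $h$ in the positive direction. It belongs to $\w$. By Lemma \ref{sync}(3) there is $y\in N(h_1)$ which maps to the axis of $\rho$ in every tree, with $t_v(y)=t_v(x)+1/2+O(\lambda)$. Then $d_v(y,x')<d_v(x,x')$ for all $v$, again a contradiction.

Finally, $x$ is the gate of $x'$ in the convex subcomplex $N(h)$. So no hyperplane dual to an edge of $N(h)$ separates $x$ from $x'$.
\end{proof}

\subsection{Making the stabilizers finite}
Fix $u\in\Delta$. Given $\Lambda$, let $M_\Lambda$ be the subgroup generated by the elements of $G\cap\Lambda$ that fix a vertex of $T_u$. It is normal in $G$, and $T_u/M_\Lambda$ is a tree since $M_\Lambda$ is generated by elliptic elements. The action of $G/M_\Lambda$ on this tree is cocompact with finite stabilizers, hence proper. The next lemma says that we can pass to such a quotient without creating new overlaps.

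\begin{lemma}\label{approx}
Let $B\subseteq T_u$ be a finite subtree containing two periods of the axis of each $r_i$, and let $\calH$ be a finite set of hyperplanes of $X$. There exists $\Lambda$ so that the following hold, where $M=M_\Lambda$ and bars denote images modulo $M$.
\begin{enumerate}[(A1)]
\item The tree $B$ and each axis embed in $T_u/M$, and $\bar r_1,\dots,\bar r_k$ is a small cancellation system for the action of $G/M$.
\item An axis in $T_u/M$ which meets $\bar B$ in length more than $\lambda$ is the image of an axis which meets $B$ in the corresponding segment.
\item Each $\overline{T_u(h)}$ is thin. If $h\in\calH$, then no edge of $B$ outside $T_u(h)$ maps into $\overline{T_u(h)}$.
\item Let $m\in M$ and suppose that $mh$ lies on $\rho$. Suppose also that either $h$ lies on $\rho$, or $h\in\calH$ and the axis of $\rho$ in $T_u$ meets $T_u(h)$ and shares more than $\lambda$ with $B$. Then $mh=h$.
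\end{enumerate}
\end{lemma}

\begin{proof}
We show that every deep $\Lambda$ which is admissible for $\sigma_u$ works. Such subgroups exist by Proposition \ref{rigid}(1).

Let $\ell^j$ be the axis of $r_j$ in $T_u$. Let $E_j$ be the set of $g\in G$ that take some $G$-translate of $\sigma_u$ contained in $B\cap\ell^j$ into $B$. This set contains $1$, and it is finite because markers have trivial stabilizers. The subtrees $B\cup g\ell^j$, for $g\in E_j$, contain finitely many $G$-orbits of pairs of adjacent edges. As edge stabilizers are separable, for deep $\Lambda$ no such pair is folded, and so each $B\cup g\ell^j$ embeds in $T_u/M$.

Next, suppose that $\bar g$ takes $\bar\sigma_u$ to the image of a segment $\sigma'\subseteq B$. Proposition \ref{rigid}(2), applied to the finitely many oriented segments of $B$, gives $g_0\in G\cap\Lambda g$ with $g_0\sigma_u=\sigma'$, the edges being matched in the same way. If $e_0$ is an edge of $\sigma_u$, then
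$$g_0^{-1}g\in\Lambda\cap\Stab_G(e_0)M=M.$$
So $\bar g=\bar g_0$.

Now let $f\in G/M$ be so that $f\bar\ell^j$ meets $\bar B$ in length more than $\lambda$. By (S2), after multiplying $f$ on the right by a power of $\bar r_j$, it takes into $\bar B$ the image of a translate of $\sigma_u$ contained in $B\cap\ell^j$. By the previous paragraph $f=\bar g$ for some $g\in E_j$. As $B\cup g\ell^j$ embeds, this proves (A2). If the overlap contains more than $\lambda$ of the image of $B\cap\ell^i$, then (S3) gives $i=j$ and $f\in\langle\bar r_i\rangle$. Any overlap with $\bar\ell^i$ longer than $\lambda$ can be brought to this position by a power of $\bar r_i$, so (A1) holds.

We now prove (A3). If $h$ is labelled $u$, then $T_u(h)$ is an edge and we only need that its stabilizer is separable. Suppose that $h$ has a different label. If $\overline{T_u(h)}$ is not thin then, after translating $h$, it contains $\bar\sigma_u$. By Lemma \ref{cross}, $a_h\in\Lambda\Stab_A(e)$ for each edge $e$ of $\sigma_u$, so $a_h\in\Lambda$ by admissibility. This is impossible once $\Lambda$ contains no standard generator of $A$. Similarly, if $e$ is an edge of $B$ outside $T_u(h)$, then $a_h\notin\Stab_A(e)$. For $h\in\calH$ and $\Lambda$ deep we get $a_h\notin\Lambda\Stab_A(e)$, so no $\Lambda$-translate of $e$ is in $T_u(h)$.

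Finally, the pairs $(h,\rho)$ in (A4) fall into finitely many $G$-orbits, so we can consider just one. In both cases $T_u(h)$ meets the axis of $\rho$, say at parameter $t$. By Lemma \ref{sync}(3) the tree $T_u(mh)$ also meets this axis, near the parameter of $mh$. The two trees have the same image, which is thin, and the axis embeds. Hence $mh$ is one of the finitely many hyperplanes lying on $\rho$ at parameter $t+O(\lambda)$. For deep $\Lambda$, none of these is in $\Lambda h$ unless it equals $h$.
\end{proof}

Notice that (A1)--(A4) also hold for $M=\{1\}$. We treat both cases at once in the following proposition, which is our main technical tool.

\begin{prop}\label{shadow}
Let $\Sigma,\Sigma',x,x'$ be as above and let $u\in\Delta$. The following hold in $Z=T_u/KM$, both for $M=\{1\}$ and for $M=M_\Lambda$ with a suitable $\Lambda$ satisfying \emph{(A1)}.
\begin{enumerate}
\item The images of the carriers of the walls of $X^*$ are uniformly quasiconvex.
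\item The images of $\Sigma$ and $\Sigma'$ are at distance at least $(d_u(x,x')-2)/8$.
\item If $\Sigma,\Sigma'$ are the carriers of distinct walls $\w,\w'$ labelled $u$, then $\w$ and $\w'$ have different images, as sets of edges.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{approx} with $\calH$ consisting of those among $h,h'$ that are defined, and with $B$ containing $b_u$ and the elements of $\calH$ labelled $u$. By (A1), two relators whose axes have the same image in $T_u/M$ are conjugate by an element of $M$.

Let $h_0$ belong to a wall. Any other hyperplane belonging to the wall is $KM$-equivalent to the last term of a sequence $h_0,\dots,h_l$ in which $h_i$ is an antipode of $h_{i-1}$ along some relator $\rho_i$. Choose such a sequence with $l$ minimal.

We claim that the axes of $\rho_i$ and $\rho_{i+1}$ have different images. If not, $\rho_i=m\rho_{i+1}m^{-1}$ for some $m\in M$. Both $h_i$ and $mh_i$ lie on $\rho_i$, so they are equal by (A4). Then $mh_{i+1}$ and $h_{i-1}$ are antipodes of $h_i$ along $\rho_i$, so they differ by a power of $\rho_i$. We can therefore remove two steps from the sequence, translating the remaining part by an element of $KM$. This proves the claim.

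In view of (A3) and Lemma \ref{sync}(3), the trees $H_i=\overline{T_u(h_i)}$ are then the subtrees of a chain in $T_u/M$, where $\ell_i$ is the axis of $\bar\rho_i$. By Lemmas \ref{bilip} and \ref{chain}, any two points in the image of a carrier are joined by a uniform quasi-geodesic staying within distance $1$ of that image. This gives (1).

Suppose that $\Sigma=N(\w)$ and take $h_0=h$. We check that $\bar b_u$ is an exit of the chain. By Lemma \ref{closest}, (A2) and (A3), it meets every axis in length at most $0.51$ and it meets $H_0$ only in its initial point. Suppose that it shares more than $\lambda$ with $\ell_1$. Since $\ell_1$ meets $H_0$, it contains the initial point of $\bar b_u$. By (A2), $\ell_1$ is the image of the axis of a relator $\rho=m\rho_1m^{-1}$, with $m\in M$, which meets $b_u$ in the corresponding segment and in particular meets $T_u(h)$. As $mh$ lies on $\rho$, (A4) shows that $h$ lies on $\rho$. So the overlap is at most $0.26$ by Lemma \ref{closest}, as required.

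If $\Sigma$ is a vertex we use instead the chain consisting of one point, and we do the same at the other end of $\bar b_u$. Any two points in the images of $\Sigma$ and $\Sigma'$ then lift to the unions $U,U'$ of two such chains. For (2) we can assume $d_u(x,x')\geq2$. By Lemma \ref{chain}, $U$ and $U'$ are separated by a subsegment of $\bar b_u$ of length at least $d_u(x,x')-1\geq1$. No axis contains this subsegment, so $U\cup\bar b_u\cup U'$ is reduced, and (2) follows from Lemma \ref{bilip}.

In the situation of (3), the segment $\bar b_u\cup\bar h'$ is still an exit, as we only added an edge. If the two walls had the same image, we could choose the chain so that $H_l$ and $\bar h'$ map to the same edge of $Z$. But $U\cup\bar b_u\cup\bar h'$ is reduced, so it embeds in $Z$, and hence $H_l=\bar h'$. This is impossible, because an exit contains no edge of any $H_i$.
\end{proof}

\subsection{Separability}
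Two walls \emph{cross} if all four intersections of their halfspaces are non-empty.

\begin{lemma}\label{near}
The carriers of crossing walls are at distance at most $|\Delta|$.
\end{lemma}

\begin{proof}
By Lemma \ref{sync}(3), the carriers of antipodal hyperplanes are at distance at most $|\Delta|$. So any two points of $N(\w)$ are joined by a sequence in $N(\w)$ with steps of length at most $|\Delta|$. If $d(N(\w),N(\w'))>|\Delta|$, it follows that each carrier lies in one halfspace of the other wall. No edge leaves the intersection of the two opposite halfspaces, so this intersection is empty.
\end{proof}

\begin{prop}\label{separable}
Wall stabilizers are separable in $G^*$. Also, there is $D$ so that, whenever $d(N(\w),N(\w'))>D$, there is a finite index subgroup of $G^*$ none of whose elements takes $\w'$ to a wall crossing $\w$.
\end{prop}

\begin{proof}
Given walls $\w,\w'$ and $u\in\Delta$, apply Proposition \ref{shadow} to their carriers with $M=M_\Lambda$. The quotient $Q=G/KM$ of $G^*$ acts properly and cocompactly on $Z$. The images $H,H'<Q$ of the stabilizers of $\w,\w'$ act cocompactly on the images $\Omega,\Omega'\subseteq Z$ of the carriers. So they are quasiconvex, and Corollary \ref{agol} applies to them.

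Suppose that $\w'=g\w\neq\w$ and let $u$ be the label of $\w$. By Proposition \ref{shadow}(3) the image of $g$ is not in $H$. As $H$ is separable in $Q$, the first statement follows.

Now set $D=|\Delta|(8|\Delta|+2)$. If the carriers are more than $D$ apart, we can choose $u$ with $d_u(x,x')>8|\Delta|+2$, and then $d(\Omega,\Omega')>|\Delta|$. The set
$$\{\gamma\in Q: d(\Omega,\gamma\Omega')\leq|\Delta|\}$$
is a finite union of double cosets $H\gamma H'$ and does not contain $1$. So it misses a finite index subgroup of $Q$. By Lemma \ref{near}, the preimage of this subgroup in $G^*$ is as required.
\end{proof}

\subsection{Cubulation}
To get cocompactness we need a substitute for the median in $X^*$.

\begin{lemma}\label{centre}
Any three vertices of $X^*$ have lifts to $X$ which span a reduced tripod in every $T_v$.
\end{lemma}

\begin{proof}
Choose the lifts so as to minimize the sum over $v$ of the lengths of the tripods. Suppose that the tripod in $T_u$ shares more than $4/5$ with the axis of $\rho$. Name the lifts $x_1,x_2,x_3$ in the order of their projections on this axis, and set $a=t_u(x_2)-t_u(x_1)$ and $b=t_u(x_3)-t_u(x_2)$. Then $a+b\geq0.79$, and by symmetry we can assume $a\geq0.39$.

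Replace $x_1$ by $\rho x_1$. The diameter of the set of the three parameters changes from $a+b$ to $\max\{1-a,b,a+b-1\}$, so it drops by at least $0.18$. By Lemma \ref{sync}, in every tree it drops by at least $0.18-O(\lambda)$. In every tree $x_1$ had a different projection from $x_2$ and $x_3$, so the length of the part of the tripod outside the axis does not increase. This contradicts minimality.
\end{proof}

\begin{prop}\label{cubulate}
The group $G^*$ acts faithfully, properly and cocompactly on the $CAT(0)$ cube complex $C$ dual to the walls of $X^*$.
\end{prop}

\begin{proof}
By Lemmas \ref{closest} and \ref{bilip} and Proposition \ref{classical}(3), the number of walls separating two vertices of $X^*$ is at least a fixed positive multiple of their distance. As $G^*$ acts freely on the vertices of the locally finite graph $X^*$, the action on $C$ is faithful and metrically proper.

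For cocompactness it suffices to show that families of pairwise crossing walls have bounded size and fall into finitely many orbits, see \cite{HrW14}. By Lemma \ref{near} there are finitely many orbits of crossing pairs. As wall stabilizers are separable, there is a finite index normal subgroup under which no wall crosses one of its translates. The number of orbits of walls under this subgroup bounds the size of the families.

It remains to find, for any $j$ pairwise crossing walls, a vertex within some distance $R_j$ of all their carriers. Lemma \ref{near} does this for $j\leq2$. For $j\geq3$, choose by induction vertices $y_1,y_2,y_3$ so that $y_i$ is within $R_{j-1}$ of all carriers except possibly the $i$-th one. Lift them as in Lemma \ref{centre}, and let $y\in X^*$ be the image of the median of the lifts.

Each carrier $N(\w)$ in the family is within $R_{j-1}$ of two of the $y_i$. By Lemma \ref{bilip}, the image of $y$ in $Z_v$ lies on a uniform quasi-geodesic joining the images of these two points. By Proposition \ref{shadow}(1) with $M=\{1\}$, it is at bounded distance from the image of $N(\w)$. This holds for all $v$, so Proposition \ref{shadow}(2) bounds $d(y,N(\w))$ in terms of $R_{j-1}$.
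\end{proof}

\section{Virtual specialness}\label{special}

We now prove Theorem \ref{criterion}. As in \cite{HW08}, we map a finite index subgroup to the right-angled Coxeter group generated by its orbits of hyperplanes. The corresponding map of cube complexes need not be a local isometry, but we show that it is an embedding with quasiconvex image.

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $C$ be the cube complex and let $\nu$ be its dimension. For disjoint hyperplanes $h,h'$, let $\delta(h,h')$ be the largest $s$ for which there are pairwise disjoint hyperplanes $h=k_0,\dots,k_s=h'$ with each $k_i$ separating $k_{i-1}$ from $k_{i+1}$. Set $\delta=0$ for the other pairs. In a longest such sequence we have $\delta(k_i,k_j)=|i-j|$. Since $\delta$ is comparable to the distance, we can assume that (2) applies whenever $\delta\geq D$, for an integer $D\geq1$.

There are finitely many $\Gamma$-orbits of pairs with $\delta\leq2D$. So there is a finite index normal subgroup $\Gamma_0$ with the following properties. Distinct hyperplanes with $\delta\leq2D$ lie in distinct $\Gamma_0$-orbits, and if moreover $\delta\geq D$ then no two hyperplanes in their respective orbits cross.

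Let $W$ be the right-angled Coxeter group generated by the $\Gamma_0$-orbits of hyperplanes, where two distinct orbits commute if they contain crossing hyperplanes. Label each edge of $C$ by the orbit of its hyperplane. The boundary of each square spells a relation of $W$. Hence there is a label-preserving map $f$ from $C^{(1)}$ to the Cayley graph of $W$, equivariant with respect to a homomorphism $\varphi:\Gamma_0\to W$.

Consider a combinatorial geodesic from $x$ to $y$ in $C$. Let $P$ be the set of hyperplanes it crosses, ordered by declaring $h<h'$ if $h$ separates $x$ from $h'$. If $h<h'$ and $\delta(h,h')\geq D$, then there is an increasing sequence in $P$ from $h$ to $h'$ in which consecutive terms have $D\leq\delta<2D$. Consecutive terms then have distinct labels that do not commute. This has two consequences.

First, two elements of $P$ with the same label have $\delta>2D$, so between them there is a letter that does not commute with that label. Hence the geodesic spells a reduced word in $W$. So $f$ is an isometric embedding, and $\varphi$ is injective because the action is faithful.

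Second, the geodesics from $f(x)$ to $f(y)$ are obtained from this word by swapping adjacent commuting letters, and such swaps never exchange a pair with $\delta\geq D$. Let $z$ be a vertex on one of these geodesics, and let $I\subseteq P$ be the set of letters read before $z$. Let $I_0$ be the largest subset of $I$ which is downward closed in $P$. There is a vertex $z_0$ of $C$ separated from $x$ exactly by the hyperplanes in $I_0$, and $d(z,f(z_0))=|I\setminus I_0|$.

Each $h\in I\setminus I_0$ lies above a minimal element $h'$ of $P\setminus I$, and then $\delta(h',h)<D$. There are at most $\nu$ such minimal elements, because they pairwise cross. For the same reason, at most $\nu$ elements above $h'$ have a given value of $\delta(h',\cdot)$. Therefore $|I\setminus I_0|\leq D\nu^2$.

We showed that $f(C^{(0)})$ is combinatorially quasiconvex in the Davis complex of $W$. Its convex hull then lies in a bounded neighbourhood of it \cite[Theorem H]{Hag08}, so $\varphi(\Gamma_0)$ acts cocompactly on a convex subcomplex. A finite index subgroup of $W$ acts freely on the Davis complex with special quotient \cite{HW08,HW10}, and its intersection with $\varphi(\Gamma_0)$ is compact special.
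\end{proof}

\begin{proof}[Proof of Theorem \ref{determ}]
Consider the action of Proposition \ref{cubulate}. The hyperplanes of $C$ correspond to the walls of $X^*$, with the same stabilizers and the same crossings. The natural map $X^*\to C$ is Lipschitz and takes carriers into carriers, so distant hyperplanes correspond to walls with distant carriers. Proposition \ref{separable} now gives the hypotheses of Theorem \ref{criterion}.
\end{proof}

\section{Random walks}\label{random}

Theorem \ref{main} follows from Theorem \ref{determ} and the next proposition. Estimates of this kind for boundedly many walks appear in \cite{MS19,ABMNR}. We give a proof because we need exponential bounds and control in several trees at once.

\begin{prop}\label{generic}
Let $\mu$ be as in Theorem \ref{main} and let $\lambda>0$ be small. There is $c>0$ so that, for $n$ large and $k\leq e^{cn}$, independent elements $r_1,\dots,r_k$ with law $\mu^{*n}$ satisfy $S(\lambda)$ with probability at least $1-e^{-cn}$.
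\end{prop}

\subsection{Notation}
Each requirement in $S(\lambda)$ involves at most two of the $r_i$, and our rescaling of the trees will depend on $n$ only. So it suffices to show that for any two given indices the requirements hold \emph{with overwhelming probability}, meaning outside an event of exponentially small probability. We use two facts.
\begin{enumerate}[(a)]
\item If $G$ acts on a countable hyperbolic graph with two independent loxodromic elements, then there is $\kappa>0$, the drift, with the following property. For each $\epsilon>0$ and each basepoint $o$, the $\mu^{*m}$-measure of $\{g:|d(o,go)-\kappa m|>\epsilon m\}$ decays exponentially in $m$ \cite{MT18,BMSS23}.
\item As $G$ is not amenable, Kesten's theorem gives $\varrho<1$ so that $\mu^{*m}(g)\leq\varrho^m$ for all $g$ and $m$, see \cite{Woe00}.
\end{enumerate}
By Lemma \ref{markers}, (a) applies to each $T_v$. We give its edges length $1/(\kappa_vn)$, where $\kappa_v$ is the drift.

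Write $r_i=g_1\cdots g_n$ with independent increments, and extend the sequence of increments periodically. Define $w_j$ for $j\in\Z$ by $w_0=1$ and $w_j=w_{j-1}g_j$. We set $p_i(t)=w_{\lfloor tn\rfloor}x_0$, where $x_0$ is a fixed vertex of $X$. Then $p_i(t+1)=r_ip_i(t)$, and $w_j^{-1}w_{j+m}$ has law $\mu^{*m}$ whenever $0\leq m\leq n$.

\subsection{Constant speed and many markers}

\begin{lemma}\label{speed}
For each $\epsilon>0$, with overwhelming probability $r_i$ satisfies \emph{(S1)} and \emph{(S2)} with $\epsilon$ in place of $\lambda$.
\end{lemma}

\begin{proof}
Let $\eta$ be much smaller than $\epsilon$. By (a) and a union bound, with overwhelming probability we have
$$\big|d_v(p_i(s),p_i(t))-|t-s|\big|\leq\eta\qquad\text{whenever }|t-s|\leq1.$$
(For very small $|t-s|$ this holds because the increments are bounded.) So the broken geodesic in $T_v$ through the points $\pi_vp_i(j/2)$, $j\in\Z$, has pieces of length $1/2+O(\eta)$ and backtracks by $O(\eta)$ at each break point. Removing the backtracks gives a line on which $r_i$ translates by $1+O(\eta)$. The same estimate places each $\pi_vp_i(t)$ within $O(\eta)$ of the appropriate point of this line. This gives (S1) with constant $O(\eta)$.

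Let $\widehat T_v$ be the graph obtained from $T_v$ by joining two vertices whenever the segment between them contains no $G$-translate of $\sigma_v$. Such a segment has diameter at most $1$ in $\widehat T_v$, so $\widehat T_v$ is hyperbolic by the criterion of \cite{KR14}. If $[x,y]$ contains $m$ disjoint translates of $\sigma_v$, then $x$ and $y$ are at distance at least $m$ in $\widehat T_v$, because any path joining them has a vertex projecting into the interior of each translate. Hence the element given by Lemma \ref{markers} and one of its conjugates are independent loxodromics of $\widehat T_v$.

By (a) there is $\kappa'>0$, independent of $\epsilon$ and $\eta$, so that with overwhelming probability $\pi_vp_i(s)$ and $\pi_vp_i(s+\epsilon/2)$ are at distance at least $\kappa'\epsilon n$ in $\widehat T_v$ for all $s$. If a segment of length $\epsilon$ of the axis contained no translate of $\sigma_v$, one of these distances would be at most $1+O(\eta\kappa_vn)$. This is impossible for $\eta$ small and $n$ large.
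\end{proof}

\subsection{Short overlaps}

\begin{proof}[Proof of Proposition \ref{generic}]
We are left with (S3). Let $\epsilon$ be much smaller than $\lambda$, and assume the conclusion of Lemma \ref{speed} for $r_i$ and $r_j$. Suppose that $g$ violates (S3) in $T_v$. Then $\alpha_{i,v}(t)=g\alpha_{j,v}(\theta(t))$ for $t$ in an interval $I$ of length $\lambda/2$, where $\theta$ is affine with slope $\pm1+O(\epsilon)$. The slope is exactly $\pm1$ if $i=j$.

We first arrange that there is an interval $J\subseteq I$ of length $\lambda/50$, at distance at least $\lambda/50$ from the ends of $I$, so that if $i=j$ then $J$ and $\theta(J)$ are disjoint modulo $1$. If $i\neq j$ there is nothing to do. If $i=j$ and $\theta$ reverses the orientation, we choose $J$ avoiding the two fixed points of $\theta$ on $\R/\Z$. In the remaining case $\theta(t)=t+a$, and multiplying $g$ by a power of $r_i$ we get $|a|\leq1/2$. We have $a\neq0$, since otherwise $g$ would fix a marker and be trivial. If $|a|<\lambda/20$, we replace $g$ by a power so that $\lambda/20\leq|a|\leq\lambda/10$, which shortens $I$ by at most $\lambda/10$. Now any $J$ far enough from the ends works.

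We claim that $d_u(p_i(t),gp_j(\theta(t)))=O(\epsilon)$ for all $t\in J$ and all $u$. For $s\in I$ set $y_s=gp_j(\theta(s))$. In $T_v$ the point $y_s$ projects on the axis of $r_i$ at parameter $s+O(\epsilon)$, and by Lemma \ref{sync} the same holds in $T_u$. Let $t_-,t_+$ be the ends of $I$. By (S1) for $r_j$, the point $\pi_uy_t$ is within $O(\epsilon)$ of a point $z$ of $[\pi_uy_{t_-},\pi_uy_{t_+}]$. The projection of $z$ on the axis of $r_i$ lies strictly between those of the endpoints of this segment. So $z$ is on that axis, at parameter $t+O(\epsilon)$, and the claim follows.

Let $w$ be the product of the increments of $r_i$ over $J$, and let $w'$ be the product of the increments of $r_j$ over $\theta(J)$. Applying the claim at the two ends of $J$, we get $w\in E(w')^{\pm1}E$. Here $E$ is the set of elements of $G$ moving $x_0$ by at most $C\epsilon n$ edges, so that $|E|\leq e^{C'\epsilon n}$, where $C,C'$ depend only on $X$ and $\mu$.

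There are $O(n^4)$ choices for the two ranges of increments. For each choice $w$ and $w'$ are independent, so by (b) the probability that $w\in E(w')^{\pm1}E$ is at most
$$2e^{2C'\epsilon n}\varrho^{\lambda n/50-1}.$$
This is exponentially small if $\epsilon$ is small enough compared to $\lambda$, and we are done.
\end{proof}

Corollary \ref{raag} follows, since the right-angled Artin groups in its statement are acylindrically hyperbolic \cite{Osi16}.

\begin{rem}\label{sharp}
Suppose that the graph in Corollary \ref{raag} is connected. Each subgroup $\Z^2$ generated by an edge of $\Delta$ is elliptic in one of the trees, so it embeds in the random quotient by Proposition \ref{classical}. Hence the quotient is generated by a connected system of copies of $\Z^2$, and it is not relatively hyperbolic \cite{AAS07}.

On the other hand, Theorem \ref{main} fails for $F\times F'$, where $F,F'$ are free of rank two. Take three random relators $(r_i,r'_i)$, and let $R,R'$ be the normal closures of the $r_i$ in $F$ and of the $r'_i$ in $F'$. With probability tending to $1$ both triples give aspherical presentations. The quotient is obtained from $F/[F,R]\times F'/[F',R']$ by identifying the central subgroups $R/[F,R]$ and $R'/[F',R']$, which are both isomorphic to $\Z^3$. As the abelianization of $F$ has rank two, the commutator subgroup of the quotient contains a central element of infinite order. This is impossible in a virtually $CAT(0)$ group, by \cite[Theorem II.6.12]{BH99} and the transfer.
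\end{rem}

\begin{thebibliography}{ABMNR}

\bibitem[AAS07]{AAS07} J. W. Anderson, J. Aramayona, and K. J. Shackleton. An obstruction to the strong relative hyperbolicity of a group. \emph{J. Group Theory}, 10, 2007.

\bibitem[ABMNR]{ABMNR} C. Abbott, D. Berlyne, G. Mangioni, T. Ng, and A. J. Rasmussen. Random quotients preserve acylindrical and hierarchical hyperbolicity. arXiv:2507.16677.

\bibitem[Ago13]{Ago13} I. Agol. The virtual Haken conjecture. \emph{Doc. Math.}, 18, 2013. With an appendix by I. Agol, D. Groves, and J. Manning.

\bibitem[AM15]{AM15} Y. Antol\'in and A. Minasyan. Tits alternatives for graph products. \emph{J. Reine Angew. Math.}, 704, 2015.

\bibitem[AO15]{AO15} G. Arzhantseva and D. Osajda. Infinitely presented small cancellation groups have the Haagerup property. \emph{J. Topol. Anal.}, 7, 2015.

\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

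\bibitem[BMSS23]{BMSS23} A. Boulanger, P. Mathieu, C. Sert, and A. Sisto. Large deviations for random walks on Gromov-hyperbolic spaces. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 56, 2023.

\bibitem[DGO17]{DGO17} F. Dahmani, V. Guirardel, and D. Osin. Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. \emph{Mem. Amer. Math. Soc.}, 245, 2017.

\bibitem[EMMNS]{EMMNS} E. Einstein, S. Krishna M S, M. Montee, T. Ng, and M. Steenbock. Random quotients of free products. arXiv:2502.08630.

\bibitem[FW]{FW} D. Futer and D. T. Wise. Cubulating random quotients of hyperbolic cubulated groups. arXiv:2106.04497.

\bibitem[GM22]{GM22} D. Groves and J. F. Manning. Specializing cubulated relatively hyperbolic groups. \emph{J. Topol.}, 15, 2022.

\bibitem[Hag08]{Hag08} F. Haglund. Finite index subgroups of graph products. \emph{Geom. Dedicata}, 135, 2008.

\bibitem[HW08]{HW08} F. Haglund and D. T. Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17, 2008.

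\bibitem[HW10]{HW10} F. Haglund and D. T. Wise. Coxeter groups are virtually special. \emph{Adv. Math.}, 224, 2010.

\bibitem[HrW14]{HrW14} G. C. Hruska and D. T. Wise. Finiteness properties of cubulated groups. \emph{Compos. Math.}, 150, 2014.

\bibitem[KR14]{KR14} I. Kapovich and K. Rafi. On hyperbolicity of free splitting and free factor complexes. \emph{Groups Geom. Dyn.}, 8, 2014.

\bibitem[LS77]{LS77} R. C. Lyndon and P. E. Schupp. \emph{Combinatorial group theory}. Springer, 1977.

\bibitem[Min06]{Min06} A. Minasyan. Separable subsets of GFERF negatively curved groups. \emph{J. Algebra}, 304, 2006.

\bibitem[Min12]{Min12} A. Minasyan. Hereditary conjugacy separability of right angled Artin groups and its applications. \emph{Groups Geom. Dyn.}, 6, 2012.

\bibitem[MO15]{MO15} A. Minasyan and D. Osin. Acylindrical hyperbolicity of groups acting on trees. \emph{Math. Ann.}, 362, 2015.

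\bibitem[MS19]{MS19} J. Maher and A. Sisto. Random subgroups of acylindrically hyperbolic groups and random covering results. \emph{Int. Math. Res. Not. IMRN}, 2019.

\bibitem[MT18]{MT18} J. Maher and G. Tiozzo. Random walks on weakly hyperbolic groups. \emph{J. Reine Angew. Math.}, 742, 2018.

\bibitem[MW02]{MW02} J. P. McCammond and D. T. Wise. Fans and ladders in small cancellation theory. \emph{Proc. London Math. Soc.}, 84, 2002.

\bibitem[Osi16]{Osi16} D. Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.}, 368, 2016.

\bibitem[OW11]{OW11} Y. Ollivier and D. T. Wise. Cubulating random groups at density less than $1/6$. \emph{Trans. Amer. Math. Soc.}, 363, 2011.

\bibitem[Rey23]{Rey23} E. Reyes. On cubulated relatively hyperbolic groups. \emph{Geom. Topol.}, 27, 2023.

\bibitem[Sag97]{Sag97} M. Sageev. Codimension-1 subgroups and splittings of groups. \emph{J. Algebra}, 189, 1997.

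\bibitem[She23]{She23} S. Shepherd. Imitator homomorphisms for special cube complexes. \emph{Trans. Amer. Math. Soc.}, 376, 2023.

\bibitem[Sis16]{Sis16} A. Sisto. Quasi-convexity of hyperbolically embedded subgroups. \emph{Math. Z.}, 283, 2016.

\bibitem[Wis04]{Wis04} D. T. Wise. Cubulating small cancellation groups. \emph{Geom. Funct. Anal.}, 14, 2004.

\bibitem[Wis21]{Wis21} D. T. Wise. \emph{The structure of groups with a quasiconvex hierarchy}. Annals of Mathematics Studies 209, Princeton University Press, 2021.

\bibitem[Woe00]{Woe00} W. Woess. \emph{Random walks on infinite graphs and groups}. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
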